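# Finite cores: a short proof of Galliani's theorem on union-closed dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galliani proved that a domain-independent, union-closed dependency is strongly first order if and only if it is definable from constancy atoms, nonemptiness atoms and global disjunction. We give a short, self-contained proof. The hard direction takes two applications of compactness. It uses no elementary chains, elementary diagrams, saturated models or transfinite induction, and it gives an explicit normal form.

## 1. Definitions

We use the usual (lax) team semantics, with formulas in negation normal form. A *team* $X$ over a structure with domain $M$ is a set of assignments into $M$ on a common set of variables. Put $X(\bar w)=\{s(\bar w):s\in X\}$. The team $X$ satisfies:

- a literal, if every $s\in X$ satisfies it;
- $\psi\wedge\psi'$, if it satisfies both formulas, and $\psi\sqcup\psi'$, if it satisfies at least one;
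- $\psi\vee\psi'$, if $X=Y\cup Z$ where $Y$ satisfies $\psi$ and $Z$ satisfies $\psi'$;
- $\exists v\,\psi$, if $\{s[m/v]:s\in X,\ m\in H(s)\}$ satisfies $\psi$ for some choice of nonempty sets $H(s)\subseteq M$;
- $\forall v\,\psi$, if $\{s[m/v]:s\in X,\ m\in M\}$ satisfies $\psi$;
- $\mathrm{const}(\bar w)$, if $|X(\bar w)|\le 1$, and $\mathrm{NE}$, if $X\neq\emptyset$.

Call this logic $\mathcal L=\mathrm{FO}(\mathrm{const},\mathrm{NE},\sqcup)$. A sentence is true if it is satisfied by the team $\{\epsilon\}$, where $\epsilon$ is the empty assignment. A team satisfies a first-order formula exactly when each of its assignments does [7, Corollary 3.32].

A $k$-ary *dependency* $\mathbf D$ is an isomorphism-closed class of structures $(M,R)$ with $R\subseteq M^k$. A team $X$ satisfies the atom $\mathbf D\bar w$ if $(M,X(\bar w))\in\mathbf D$. Adding these atoms to first-order logic gives $\mathrm{FO}(\mathbf D)$. The dependency is:

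- *strongly first order* if every sentence of $\mathrm{FO}(\mathbf D)$ is equivalent to a first-order sentence;
- *definable in* $\mathcal L$ if each atom $\mathbf D\bar w$ is equivalent to an $\mathcal L$-formula $\psi(\bar w)$ over the empty signature;
- *union closed* if $(M,\bigcup_{i\in I}R_i)\in\mathbf D$ whenever all $(M,R_i)\in\mathbf D$, including when $I=\emptyset$;
- *domain independent* if whether $(M,R)\in\mathbf D$ depends only on $R$.

For domain-independent $\mathbf D$ we simply write $R\in\mathbf D$. Closure under isomorphism then gives

$$R\in\mathbf D\iff f(R)\in\mathbf D \tag{1}$$

for every injection $f$ defined on the elements occurring in $R$.

A *U-sentence* is a first-order sentence

$$\exists\bar x\,\bigl(\eta(\bar x)\wedge\forall\bar y\,(R\bar y\to\theta(\bar x,\bar y))\bigr), \tag{2}$$

where $\eta$ is a conjunction of equalities, inequalities and atoms $R\bar z$, and $\theta$ is a formula in the language of equality.

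## 2. The known result and what is new

The proof rests on one notion.

**Definition.** Let $\mathbf D$ be domain independent. A *core* of a $k$-ary relation $R$ is a finite set $C\subseteq R$ such that $C\cup\{\bar b\}\in\mathbf D$ for every $\bar b\in R$.

**Theorem.** *For a domain-independent, union-closed dependency $\mathbf D$, the following are equivalent.*

- **(a)** *$\mathbf D$ is strongly first order.*
- **(b)** *There is an $n$ such that every $R\in\mathbf D$ has a core with at most $n$ tuples.*
- **(c)** *$\mathbf D$ is defined by a finite disjunction of U-sentences.*
- **(d)** *$\mathbf D$ is definable in $\mathcal L$.*

**Previous work.** The implication (a)⇒(c) and the equivalence (a)⇔(d) are the main results of Galliani [1, Theorem 4 and Corollary 1]. His proof of (a)⇒(c) has four stages.

1. A nonstandard extension rules out certain elementary chains (Lemma 1).
2. An iterated elementary-diagram argument rules out a single step of such a chain (Proposition 3).
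3. Transfinite induction builds an embedding into a saturated model that preserves U-sentences. With another diagram argument, this shows that each member of $\mathbf D$ satisfies a U-sentence implying $\mathbf D$ (Propositions 4 and 5).
4. Compactness selects finitely many of these sentences.

His later paper [2] treats a different class, the disjunctive embedded dependencies, and reuses stages 1 and 2. I know of no other proof of the union-closed theorem.

**What is new.** The new contributions are condition (b), the proof of (a)⇒(c) through it, and the resulting explicit normal form. We work with chains of *finite relations* instead of elementary chains of structures. This reduces stage 1 to a direct compactness argument and removes stages 2 and 3.

Two ideas in that proof come from [1]. The sentence $\Phi$ below is the one in Galliani's Lemma 1 with its order constraint deleted, and our last use of compactness corresponds to his stage 4.

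Section 3 proves (a)⇒(b)⇒(c), using only the compactness and downward Löwenheim–Skolem theorems. The routine implications (c)⇒(d)⇒(a) are known. We prove them in Section 4 so that no result of [1] or its predecessors [3, 4, 5] is needed.

## 3. The hard direction

Fix a $k$-ary, domain-independent, union-closed dependency $\mathbf D$.

### 3.1. Cores give U-sentences: (b)⇒(c)

If $R$ has a core $C$, then union closure gives

$$R=\bigcup_{\bar b\in R}\bigl(C\cup\{\bar b\}\bigr)\in\mathbf D. \tag{3}$$

By (1), whether $\{\bar a_1,\dots,\bar a_n,\bar b\}\in\mathbf D$ depends only on which of the $(n+1)k$ coordinates are equal. There are finitely many equality patterns. Hence there is a quantifier-free equality formula $\theta_n(\bar x_1,\dots,\bar x_n,\bar y)$ that expresses "$\{\bar x_1,\dots,\bar x_n,\bar y\}\in\mathbf D$" in every structure. For $n\ge0$, the U-sentence

$$\chi_n:=\exists\bar x_1\dots\bar x_n\Bigl(\bigwedge_{i=1}^n R\bar x_i\ \wedge\ \forall\bar y\,\bigl(R\bar y\to\theta_n(\bar x_1,\dots,\bar x_n,\bar y)\bigr)\Bigr)$$

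says that some $n$ tuples, not necessarily distinct, form a core of $R$.

So $\chi_0\vee\dots\vee\chi_n$ says that $R$ has a core with at most $n$ tuples. All its models belong to $\mathbf D$ by (3). If (b) holds with bound $n$, it therefore defines $\mathbf D$. ∎

### 3.2. Bounded cores exist: (a)⇒(b)

The *rows* of a relation $S\subseteq M\times M^k$ are the relations $S_t=\{\bar a:(t,\bar a)\in S\}$, for $t\in M$. Consider the $\mathrm{FO}(\mathbf D)$ sentence

$$\Phi:=\exists t\,\forall\bar w\,\bigl(\neg St\bar w\vee(St\bar w\wedge\mathbf D\bar w)\bigr).$$

Its quantifiers produce a team $I\times M^k$, where $I$ may be any nonempty subset of $M$. The literals force the right disjunct to receive exactly the assignments satisfying $St\bar w$. On these assignments, the set of values of $\bar w$ is $\bigcup_{t\in I}S_t$. Thus

$$(M,S)\models\Phi\iff\text{the union of some nonempty family of rows belongs to }\mathbf D. \tag{4}$$

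Assume (a), and let $\varphi$ be a first-order sentence equivalent to $\Phi$. Replacing each atom $Su\bar v$ in $\varphi$ by $R\bar v$ amounts to making every row equal to $R$. By (4), the resulting first-order sentence $\delta$ defines $\mathbf D$.

**Lemma 1.** *If $F_0\subseteq F_1\subseteq\cdots$ are finite relations whose union $R$ belongs to $\mathbf D$, then some $F_i$ belongs to $\mathbf D$.*

*Proof.* Name each element occurring in $R$ by a constant. Let $\Delta$ be the set of inequalities between distinct constants. Since $F_i$ is finite, "$F_i$ is a row" is a first-order sentence:

$$\rho_i:=\exists t\,\forall\bar w\,\Bigl(St\bar w\leftrightarrow\bigvee_{\bar a\in F_i}\bar w=\bar a\Bigr).$$

In every model of $\Delta\cup\{\rho_0,\rho_1,\dots\}$, a copy of $R$ is the union of a nonempty family of rows. By (1) and (4), this theory entails $\varphi$. By compactness, $\Delta\cup\{\rho_0,\dots,\rho_m\}$ entails $\varphi$ for some $m$.

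Take an infinite set $M$ containing the elements occurring in $R$, and interpret each constant by the element it names. Choose $S$ so that its rows are exactly $F_0,\dots,F_m$, with repetitions. This structure satisfies $\Delta\cup\{\rho_0,\dots,\rho_m\}$, and hence $\varphi$. By (4), the union of some nonempty subfamily of $F_0,\dots,F_m$ belongs to $\mathbf D$. Since they form a finite chain, that union is one of the $F_i$. ∎

Now suppose that (b) fails. Then $\{\delta,\neg\chi_0,\neg\chi_1,\dots\}$ is finitely satisfiable. By compactness and Löwenheim–Skolem, it has an at most countable model $(M,R)$. So $R\in\mathbf D$, and $R$ has no core.

The empty relation is its own core, so $R\ne\emptyset$. List $R$ as $\bar r_0,\bar r_1,\dots$, with repetitions allowed. We define finite sets $F_i\subseteq R$, starting from $F_{-1}=\emptyset$. Since $F_{i-1}\cup\{\bar r_i\}$ is not a core, there is $\bar b_i\in R$ such that

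$$F_i:=F_{i-1}\cup\{\bar r_i,\bar b_i\}\notin\mathbf D.$$

The chain $F_0\subseteq F_1\subseteq\cdots$ has union $R\in\mathbf D$, contradicting Lemma 1. ∎

This completes the proof of [1, Theorem 4].

## 4. The routine implications

### 4.1. (c)⇒(d)

We use the translation from [1]. Given a U-sentence (2), rename its variables away from $\bar w$ and form

$$\exists\bar x\,\bigl(\mathrm{const}(\bar x)\wedge\eta^*\wedge\theta(\bar x,\bar w)\bigr). \tag{5}$$

Here $\eta^*$ is $\eta$ with each conjunct $R\bar z$ replaced by $\top\vee(\mathrm{NE}\wedge\bar w=\bar z)$.

Let $X$ be a nonempty team. The constancy atom makes $\exists\bar x$ choose a single tuple $\bar a$, and the equalities and inequalities in $\eta^*$ are evaluated at $\bar a$. The replacement for $R\bar z$ says that the value of $\bar z$ belongs to $X(\bar w)$. The last conjunct says that $\theta(\bar a,\bar b)$ holds for all $\bar b\in X(\bar w)$. So $X$ satisfies (5) exactly when $(M,X(\bar w))$ satisfies (2).

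Join the translations of the disjuncts in (c) by $\sqcup$. The result agrees with $\mathbf D\bar w$ on nonempty teams.

Both formulas also hold in the empty team. Indeed, $\emptyset\in\mathbf D$, so some disjunct holds in $(M,\emptyset)$. Its $\eta$ has no conjunct $R\bar z$, so its translation contains no $\mathrm{NE}$ and holds in the empty team. ∎

### 4.2. (d)⇒(a)

Under (d), every $\mathrm{FO}(\mathbf D)$ sentence is equivalent to an $\mathcal L$-sentence. It therefore suffices to prove the following lemma. It is a known consequence of [3, Theorem 21] and [5, Proposition 14]. The direct proof below uses a normal form of the kind found in [4, 6].

**Lemma 2.** *Every $\mathcal L$-sentence is equivalent to a first-order sentence.*

*Proof.* A *condition* is a pair $(\theta,A)$, where $\theta$ is a first-order formula and $A$ is a finite set of first-order formulas. These formulas may contain new constants, called parameters. A team $X$ *meets* the condition if, for some values of the parameters,

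- every $s\in X$ satisfies $\theta$, and
- each $\alpha\in A$ is satisfied by some $s\in X$.

By induction we give each $\mathcal L$-formula $\psi$ a finite list of conditions, with free variables among those of $\psi$, such that a team satisfies $\psi$ exactly when it meets one of them.

For a literal $\lambda$, take $(\lambda,\emptyset)$. For $\mathrm{const}(\bar w)$, take $(\bar w=\bar c,\emptyset)$ with parameters $\bar c$. For $\mathrm{NE}$, take $(\top,\{\top\})$. For $\psi\sqcup\psi'$, concatenate the two lists.

In the remaining cases, let $(\theta,A)$ and $(\theta',A')$ range over the lists for $\psi$ and $\psi'$, with their parameters renamed apart. Take the following conditions.

| Formula | Conditions |
|---|---|
| $\psi\wedge\psi'$ | $(\theta\wedge\theta',\ A\cup A')$ |
| $\forall v\,\psi$ | $(\forall v\,\theta,\ \{\exists v\,\alpha:\alpha\in A\})$ |
| $\psi\vee\psi'$ | $(\theta\vee\theta',\ \{\theta\wedge\alpha:\alpha\in A\}\cup\{\theta'\wedge\alpha':\alpha'\in A'\})$ |
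| $\exists v\,\psi$ | $(\exists v\,\theta,\ \{\exists v\,(\theta\wedge\alpha):\alpha\in A\})$ |

The first two rows restate the semantic clauses. In the last two rows, the semantic clauses show directly that a team satisfying the formula meets one of the conditions. Conversely, suppose $X$ meets one, and fix the values of its parameters.

- For $\psi\vee\psi'$, cover $X$ by $\{s\in X:s\models\theta\}$ and $\{s\in X:s\models\theta'\}$. These teams meet $(\theta,A)$ and $(\theta',A')$ respectively.
- For $\exists v\,\psi$, take $H(s)=\{m:s[m/v]\models\theta\}$. These sets are nonempty, and the resulting team meets $(\theta,A)$.

This completes the induction. For a sentence, $\{\epsilon\}$ meets $(\theta,A)$ exactly when $\theta\wedge\bigwedge A$ holds for some values of the parameters. Replace the parameters by existentially quantified variables and take the disjunction over the list. This is the required first-order sentence. ∎

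The Theorem is now proved.

## 5. Two by-products

Let $\mathbf D$ again be domain independent and union closed.

**One test sentence suffices.** Section 3.2 used (a) only to obtain $\varphi$. Hence $\mathbf D$ is strongly first order if and only if the single sentence $\Phi$ is equivalent to a first-order sentence.

**Two U-sentences suffice.** If $\mathbf D$ is strongly first order, then for every sufficiently large $n$ it is defined by

$$\forall\bar y\,(R\bar y\to\bot)\ \vee\ \chi_n.$$

To see this, take $n\ge1$ as in (b), and let $R\in\mathbf D$ be nonempty. If $\emptyset$ is a core of $R$, then by union closure so is every singleton subset of $R$. Thus $R$ has a nonempty core with at most $n$ tuples. Listing that core with repetitions witnesses $\chi_n$. The converse follows from (3).

One U-sentence does not always suffice. A U-sentence true of the empty relation has no atom $R\bar z$ in $\eta$, so it is preserved when $R$ shrinks. The unary dependency "$|R|\ne1$" is not preserved in this way, although it is domain independent, is union closed and satisfies (b) with $n=2$.
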